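\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.4in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pn}[1]{\langle #1\rangle}

\title{\bf A local proof of H\"older-continuity for the stochastic heat
equation with rough initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
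\begin{minipage}{5in}
\footnotesize\textbf{Abstract:}
We give a short proof of the theorem of Chen and Dalang on the
H\"older-continuity, for $t>0$ and up to $t=0$, of the nonlinear stochastic
heat equation on $\R$ with space-time white noise and a measure as initial
condition. No moment bound for the solution is used. The sample paths are
locally square integrable by the definition of a solution, and Young's
inequality improves their local integrability step by step, wherever the
solution of the homogeneous equation is locally bounded. One argument thus
covers both parts of the theorem, and it only requires the diffusion
coefficient to have linear growth.
\end{minipage}
\end{center}

\section{Introduction}

Let $\nu>0$, let $\dot W$ be a space-time white noise, and consider
\begin{equation}\label{E:Heat}
\begin{cases}
\left(\frac{\partial}{\partial t}-\frac{\nu}{2}\frac{\partial^2}{\partial x^2}
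\right)u(t,x)=\rho(u(t,x))\,\dot W(t,x), & x\in\R,\ t\in\R_+^*=\,]0,\infty[\,,\\
\quad u(0,\cdot)=\mu .
\end{cases}
\end{equation}
We take $\mu$ in the set $\calM_H(\R)$ of signed Borel measures such that
$\int_\R e^{-ax^2}|\mu|(\ud x)<\infty$ for every $a>0$. This allows both
Dirac masses and rapidly growing tails. The heat kernel is
\[
G(t,x):=\frac{1}{\sqrt{2\pi\nu t}}\exp\Big(-\frac{x^2}{2\nu t}\Big)
\quad\text{if $t>0$},\qquad G(t,x):=0\quad\text{if $t\le 0$},
\]
and \eqref{E:Heat} stands for the integral equation
\begin{equation}\label{E:Mild}
\begin{aligned}
u(t,x)&=J_0(t,x)+I(t,x),\qquad J_0(t,x)=\int_\R G(t,x-y)\,\mu(\ud y),\\
I(t,x)&=\iint_{[0,t]\times\R}G(t-s,x-y)\,\rho(u(s,y))\,W(\ud s,\ud y).
\end{aligned}
\end{equation}
For $D\subseteq\R^2$, we write $v\in C_{\beta_1,\beta_2}(D)$ if a bound
$|v(t,x)-v(s,y)|\le c\,(|t-s|^{\beta_1}+|x-y|^{\beta_2})$ holds on each compact
subset of $D$. We write $v\in C_{\beta_1-,\beta_2-}(D)$ if this is so for all
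pairs of smaller positive exponents.

The exponents $\frac14-$ in time and $\frac12-$ in space go back to Walsh
\cite{Walsh} for bounded initial data. Shiga \cite{Shiga} allowed continuous
data with growing tails, and Bertini and Cancrini \cite{BC} stated the result
for linear $\rho$ and a class of measures that contains $\delta_0$. Chen and
Dalang \cite[Theorem 3.1]{CD14} proved it for Lipschitz $\rho$ and every
$\mu\in\calM_H(\R)$, and obtained regularity up to $t=0$ when $\mu$ has a
suitable density. They start from the moment formulas of \cite{CD15} and
estimate six weighted integrals of the heat kernel, once for each of the two
parts of their theorem.

Shorter arguments have since appeared for $t>0$. Chen and Huang \cite{CH},
who treat colored noise on $\R^d$, bound the $L^p(\Omega)$-norm of $u(t,x)$
by a multiple of $1+(|\mu|*G(t,\cdot))(x)$. For this they use Picard
iteration, the Brownian bridge factorization of $G$ and the Fourier transform.
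They then combine this bound with pointwise estimates on increments of $G$.
Lun and Warren \cite{LW} restart the equation at a positive time, which works
when the moments at that time are bounded in $x$.

These proofs all begin by controlling the high moments of $u$ on the whole
line, where the roughness of $\mu$ is felt. Our aim is to show that this step,
and the weighted estimates that follow it, can be omitted. To study $I$ on a
rectangle $K$, we take a slightly larger rectangle $Q$. The noise outside $Q$
is controlled by a single integral, which is finite because \eqref{E:Mild}
makes sense at one later point. Inside $Q$, only the unweighted $L^q$-norm of
the sample path matters. This gives the implication ``if
$\rho(u)\in L^q_\loc$, then $I\in L^{q+1/2}_\loc$'', which can be iterated from
$q=2$ wherever $J_0$ is locally bounded. For large $q$, Kolmogorov's theorem
applies.

The individual devices are not new. Separating near and far contributions and
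bootstrapping integrability are standard in the interior regularity theory of
deterministic equations. Stopping times and estimates for stochastic
convolutions with $L^q$ integrands are familiar on bounded domains; see
Gy\"ongy \cite{Gyongy} and Peszat and Seidler \cite{PS}. Closest in spirit is
the instantaneous regularization of Agresti and Veraar \cite{AV}, a bootstrap
for $t>0$ that rests on stochastic maximal regularity; Agresti, Germ and Veraar
\cite{AGV} obtain such results for white noise and rough data on bounded
domains. The point here is that an elementary bootstrap, local in both space
and time, yields the entire theorem of \cite{CD14}.

Section \ref{S:Pre} fixes the setting and Section \ref{S:Main} states the
theorem, which is proved in Section \ref{S:Proofs}. The two properties of $G$
that we need are checked in the appendix.

\section{Some preliminaries}\label{S:Pre}

Points of $\R^2$ are written $z=(t,x)$ and $w=(s,y)$, and
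$\pn{z}:=|t|^{1/2}+|x|$. Note that $\pn{z+w}\le\pn z+\pn w$. A
\emph{rectangle} is a product of two intervals, possibly unbounded. The norms
of $L^p(\Omega)$ and $L^m(\R^2)$ are $\|\cdot\|_p$ and $\|\cdot\|_{L^m}$.
Constants $C$ are deterministic and may change from line to line.

Let $(\calF_t)$ be the usual augmentation of the filtration of $W$. Let $X$ be
an adapted, jointly measurable random field with $\E\int X^2\,\ud w<\infty$.
Its Walsh integral over $[0,t]\times\R$ is a continuous martingale in $t$, with
quadratic variation $\int_{[0,t]\times\R}X^2\,\ud w$ (for the construction, see
\cite[Chapter 2]{Walsh} and \cite[Proposition 3.1]{CD15}). We use two general
properties of such martingales \cite[Chapter IV, (1.13) and (4.1)]{RY}. First,
$\int X\,\ud W=0$ a.s.\ on the event $\{\int X^2\,\ud w=0\}$. Second, the
Burkholder-Davis-Gundy inequality holds:
\begin{equation}\label{E:BDG}
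\E\Big|\int X\,\ud W\Big|^p\le C_p\,\E\Big(\int X^2\,\ud w\Big)^{p/2},
\qquad p\ge2 .
\end{equation}

\begin{definition}\label{D:Sol}
Let $u$ be an adapted, jointly measurable random field on $\R_+^*\times\R$. Put
$Z(s,y):=\rho(u(s,y))$ for $s>0$ and $Z(s,y):=0$ for $s\le0$. We call $u$ a
\emph{random field solution} if, for each $z\in\R_+^*\times\R$,
\begin{equation}\label{E:L2}
\E\int_{\R^2}G(z-w)^2\,Z(w)^2\,\ud w<\infty
\end{equation}
and \eqref{E:Mild} holds a.s.
\end{definition}

We take $I:=u-J_0$ for $t>0$ and $I:=0$ for $t\le0$. Then $I$ is jointly
measurable, and $I(z)=\int G(z-w)Z(w)\,W(\ud w)$ a.s.\ for every $z\in\R^2$.

The definition in \cite{CD14} also asks that $I$ be $L^2(\Omega)$-continuous,
so the solution considered there is a solution in the above sense. Its
existence and uniqueness for Lipschitz $\rho$ are due to \cite{CD15}. Our
argument applies to any solution and does not rely on that result.

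The deterministic term is described by the following classical lemma, whose
proof we include in Section \ref{SS:J0}.

\begin{lemma}\label{L:J0}
Let $\mu\in\calM_H(\R)$.

{\em (1)} $J_0\in C_{\frac12,1}(\R_+^*\times\R)$.

{\em (2)} Suppose that $\mu(\ud x)=f(x)\,\ud x$ with $f$ locally bounded, and
set $J_0(0,\cdot):=f$. Then $J_0$ is locally bounded on $\R_+\times\R$. It is
continuous there if $f$ is continuous, and it belongs to
$C_{\frac\alpha2,\alpha}(\R_+\times\R)$ if $f$ is locally $\alpha$-H\"older
continuous, $\alpha\in\,]0,1]$.
\end{lemma}

\section{Main result}\label{S:Main}

As usual, statements about sample paths refer to a suitable version.

\begin{theorem}\label{T:Holder}
Let $\rho$ be a Borel function such that $|\rho(v)|\le L(1+|v|)$ for some $L$
and all $v\in\R$. Let $\mu\in\calM_H(\R)$, and let $u=J_0+I$ be a random field
solution.

{\em (1)} Almost surely, $I$ and $u$ belong to
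$C_{\frac14-,\frac12-}(\R_+^*\times\R)$.

{\em (2)} Suppose also that $\mu(\ud x)=f(x)\,\ud x$ with $f$ locally bounded,
and set $u(0,\cdot):=f$. Then $I\in C_{\frac14-,\frac12-}(\R_+\times\R)$ a.s.
When $f$ is continuous,
\[
u\in C(\R_+\times\R)\cap C_{\frac14-,\frac12-}(\R_+^*\times\R)\quad\text{a.s.},
\]
and when $f$ is locally $\alpha$-H\"older continuous, $\alpha\in\,]0,1]$,
\[
u\in C_{\left(\frac\alpha2\wedge\frac14\right)-,
\left(\alpha\wedge\frac12\right)-}(\R_+\times\R)
\cap C_{\frac14-,\frac12-}(\R_+^*\times\R)\quad\text{a.s.}
\]
\end{theorem}

This contains \cite[Theorem 3.1]{CD14}. There, $\rho$ is Lipschitz, and part
(2) assumes that $|f(x)|\le Ce^{|x|^a}$ for some $a\in\,]1,2[$.

\begin{remark}
Chen and Dalang observe \cite[Remark 3.2]{CD14} that the usual proof breaks
down for $\mu=\delta_0$, because high powers of $u$ are not integrable near
$t=0$. Below, high powers are integrated only over a rectangle on which $J_0$
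is bounded. Everywhere else, only the square in \eqref{E:L2} appears. Since we
use stopping, our increment bounds hold on events of probability close to one.
This suffices for the theorem, and we do not reprove the auxiliary moment
estimate \cite[Proposition 4.3]{CD14}.
\end{remark}

\section{Proof of the main result}\label{S:Proofs}

\subsection{Kolmogorov's continuity theorem}

We need the following case of \cite[Theorem 1.4.1]{Kunita}.

\begin{proposition}\label{P:Kol}
Let $X$ be a random field on a compact rectangle $K$, and let
$\gamma\in\,]0,1]$. Suppose that for every $p\ge2$ there is $C_p$ such that
$\|X(z)-X(z')\|_p\le C_p\pn{z-z'}^\gamma$ for all $z,z'\in K$. Then $X$ has a
version with paths in $C_{\frac\gamma2-,\gamma-}(K)$.
\end{proposition}

\subsection{Local estimates}

The theorem rests on the next proposition.

\begin{proposition}\label{P:Local}
Let $U\subseteq\R^2$ be an open rectangle and let $q\ge2$. Suppose that
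$Z\in L^q_\loc(U)$ a.s. Then:

{\em (1)} $I\in L^{q+1/2}_\loc(U)$ a.s.

{\em (2)} If $q>6$, then $I$ has a version with paths in
$C_{\frac\gamma2-,\gamma-}(U)$, where $\gamma=\frac12-\frac3q$.
\end{proposition}

Let us first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{T:Holder}]
Take $U=\R_+^*\times\R$ in part (1). In part (2), take $U=\R^2$ and put
$J_0:=0$ for $t<0$. In both cases, $J_0$ is locally bounded on $U$ by Lemma
\ref{L:J0}.

For each $n\ge1$, the function $G(2n-s,y)$ has a positive lower bound on
$[0,n]\times[-n,n]$. So \eqref{E:L2} shows that $Z\in L^2_\loc(U)$ a.s. Since
\[
|Z|\le L\,(1+|J_0|+|I|),
\]
Proposition \ref{P:Local}(1) and induction give $Z\in L^q_\loc(U)$ a.s.\ for
$q=2,\frac52,3,\dots$ Now apply Proposition \ref{P:Local}(2) and let
$q\to\infty$. Continuous versions are indistinguishable, so
$I\in C_{\frac14-,\frac12-}(U)$ a.s. The assertions about $u=J_0+I$ follow from
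Lemma \ref{L:J0}.
\end{proof}

The proposition uses two facts about the heat kernel, proved in the appendix.
The first expresses its scaling and the second its Gaussian decay.

\begin{lemma}\label{L:G}
{\em (1)} Let $2\le m<3$. Then $G\in L^m_\loc(\R^2)$, and for all
$z,z'\in\R^2$,
\[
\|G(z-\cdot)-G(z'-\cdot)\|_{L^m}\le C\pn{z-z'}^{\frac3m-1}.
\]

{\em (2)} Let $K$ and $Q\subseteq[-n,n]^2$ be compact rectangles, with $K$ in
the interior of $Q$. Put $\Gamma(s,y):=G(5n-s,y)$. There is $C$ such that for
all $z,z'\in K$ and $w\in(\R_+\times\R)\setminus Q$,
\[
G(z-w)\le C\,\Gamma(w),\qquad
|G(z-w)-G(z'-w)|\le C\pn{z-z'}\,\Gamma(w).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:Local}]
Fix a compact rectangle $K\subset U$. Choose $Q\subset U$, $n$ and $\Gamma$ as
in Lemma \ref{L:G}(2), and set
\[
A(t):=\int_{]0,t[\times\R}\big(1_Q|Z|^q+\Gamma^2Z^2\big)\,\ud w .
\]
By the hypothesis, and by \eqref{E:L2} at the point $(5n,0)$, we have
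$A(\infty)<\infty$ a.s. The process $A$ is nondecreasing, a.s.\ continuous and
adapted.\footnote{Joint measurability is enough for this. By monotone
convergence, we may suppose that the integrand is bounded and has bounded
support. By Fubini's theorem, $A(t)$ is then orthogonal to every element of
$L^2(\Omega)$ that is orthogonal to $L^2(\Omega,\calF_t)$. Finally, $\calF_t$
contains the null sets.}
For integers $N\ge1$, let
\[
Z_N(s,y):=Z(s,y)\,1_{\{A(s)\le N\}},\qquad Y:=1_QZ_N^2,\qquad
\Omega_N:=\{A(\infty)\le N\}.
\]
Then $P(\Omega_N)\uparrow1$, $Z_N=Z$ on $\Omega_N$, and almost surely
\begin{equation}\label{E:Stop}
\|Y\|_{L^{q/2}}\le N^{2/q},\qquad \int\Gamma^2Z_N^2\,\ud w\le N .
\end{equation}
Let $k$ be a deterministic function with $\E\int k^2Z^2\,\ud w<\infty$, such
that $|k|\le b\,\Gamma$ on $(\R_+\times\R)\setminus Q$ for a constant $b$. The
stochastic integrals of $kZ$ and $kZ_N$ agree a.s.\ on $\Omega_N$. Apply
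\eqref{E:BDG} to $kZ_N$, and split the quadratic variation between $Q$ and its
complement. By \eqref{E:Stop}, for every $p\ge2$,
\begin{equation}\label{E:Key}
\E\Big[1_{\Omega_N}\Big|\int kZ\,\ud W\Big|^p\Big]
\le C_p\,\E\Big(\int k^2\,Y\,\ud w+b^2N\Big)^{p/2}.
\end{equation}
Both assertions follow from this inequality. From here on, constants may
depend on $K$, $Q$, $n$, $N$, $p$ and $q$.

\medskip\noindent\textbf{(1)}
Take $p=q+\frac12$ and $k=G(z-\cdot)$, with $z\in K$. By Lemma \ref{L:G}(2),
we can take $b=C$. Moreover, $\int k^2Y\,\ud w=(g*Y)(z)$, where
$g:=G^2\,1_{[-2n,2n]^2}$ and the convolution is on $\R^2$. Young's inequality
gives
\[
\|g*Y\|_{L^{p/2}}\le\|g\|_{L^r}\|Y\|_{L^{q/2}},\qquad\text{where}\quad
\frac1r=1+\frac2p-\frac2q=1-\frac1{pq}\ge\frac45 .
\]
Since $2\le 2r\le\frac52$, Lemma \ref{L:G}(1) and \eqref{E:Stop} bound the
right-hand side by a constant. Integrating \eqref{E:Key} over $z\in K$, we
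obtain
\[
\E\Big[1_{\Omega_N}\int_K|I(z)|^p\,\ud z\Big]<\infty .
\]
As $N$ is arbitrary, $I\in L^p(K)$ a.s. A sequence of such rectangles $K$
exhausts $U$, and (1) follows.

\medskip\noindent\textbf{(2)}
Take any $p\ge2$ and $k=G(z-\cdot)-G(z'-\cdot)$, with $z,z'\in K$. Define $m$
by $\frac1m+\frac1q=\frac12$. Then $2<m<3$ and $\frac3m-1=\gamma$. By
H\"older's inequality, Lemma \ref{L:G}(1) and \eqref{E:Stop},
\[
\int k^2\,Y\,\ud w\le\|k\|_{L^m}^2\|Y\|_{L^{q/2}}\le C\pn{z-z'}^{2\gamma}.
\]
By Lemma \ref{L:G}(2), and because $K$ is bounded, we can take
$b=C\pn{z-z'}^\gamma$. So \eqref{E:Key} becomes
\[
\big\|1_{\Omega_N}\big(I(z)-I(z')\big)\big\|_p\le C\pn{z-z'}^\gamma .
\]
By Proposition \ref{P:Kol}, $1_{\Omega_N}I$ has a version in
$C_{\frac\gamma2-,\gamma-}(K)$. Using this version on
$\Omega_N\setminus\Omega_{N-1}$, with $\Omega_0:=\emptyset$, we get such a
version of $I$ on $K$. Along a sequence of rectangles that exhausts $U$, these
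continuous versions agree a.s.\ on the overlaps. This proves (2).
\end{proof}

\subsection{The contribution of the initial condition}\label{SS:J0}

\begin{proof}[Proof of Lemma \ref{L:J0}]
Let $K$, $Q$ and $n$ be as in Lemma \ref{L:G}(2). Suppose that
$\sigma\in\calM_H(\R)$ is carried by $\{y:(0,y)\notin Q\}$. Take $w=(0,y)$ in
that lemma and integrate against $|\sigma|(\ud y)$. Since
$\int\Gamma(0,y)\,|\sigma|(\ud y)<\infty$, the function
$\int G(t,x-y)\,\sigma(\ud y)$ belongs to $C_{\frac12,1}(K)$. Taking
$Q\subset\R_+^*\times\R$ and $\sigma=\mu$ proves (1).

For (2), let $K\subset\R_+\times\R$. Let $\chi$ be smooth, compactly supported
and equal to $1$ on $[-n,n]$. The preceding paragraph applies to
$\sigma=(1-\chi)\mu$, whose contribution vanishes at $t=0$. On $K$, including
at $t=0$, the remaining part of $J_0$ is
\[
\E\big[(\chi f)(x+\sqrt{\nu t}\,\eta)\big],
\]
where $\eta$ is a standard normal random variable. This function is bounded,
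and by dominated convergence it is continuous if $f$ is. If $f$ is locally
$\alpha$-H\"older continuous, then $\chi f$ is globally so. The increment
between $(t,x)$ and $(t',x')$ is then at most
\[
C\,\E\big(|x-x'|+\sqrt{\nu|t-t'|}\,|\eta|\big)^\alpha
\le C\big(|t-t'|^{\alpha/2}+|x-x'|^\alpha\big).\qedhere
\]
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:G}]
(1) The function $G$ is smooth on $\R^2\setminus\{0\}$, and
$G(\lambda^2t,\lambda x)=\lambda^{-1}G(t,x)$ for $\lambda>0$. Therefore, for
$w\ne0$ and $\pn h\le\frac12\pn w$,
\[
G(w)\le C\pn w^{-1},\qquad |G(w+h)-G(w)|\le C\pn h\pn w^{-2}.
\]
Indeed, scaling reduces both bounds to the case $\pn w=1$, and $G$ and
$\nabla G$ are bounded on $\{\frac12\le\pn{\cdot}\le\frac32\}$. The set
$\{\pn w\le r\}$ has area $cr^3$, so the first bound gives $G\in L^m_\loc$ for
$m<3$. Now let $h$ be arbitrary and $\delta=\pn h$. Use the first bound where
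$\pn w<2\delta$ and the second one elsewhere:
\[
\int_{\R^2}|G(w+h)-G(w)|^m\,\ud w
\le C\int_0^{3\delta}r^{2-m}\,\ud r
+C\delta^m\int_{2\delta}^\infty r^{2-2m}\,\ud r
\le C\delta^{3-m}.
\]

(2) Since $K$ is convex and bounded, it suffices by the mean value theorem to
show that $(G+|\nabla G|)(z-w)\le C\,\Gamma(w)$. Write $z-w=(r,\xi)$. Then
$|r|+|\xi|\ge\varepsilon$, where $\varepsilon>0$ is the distance from $K$ to
the complement of $Q$. If $r\le0$, then $G$ and $\nabla G$ vanish at $(r,\xi)$.
Otherwise $0<r\le n$ and $0\le s\le n$, and
\[
(G+|\nabla G|)(r,\xi)
\le C\,\frac{1+\xi^2}{r^{5/2}}\,e^{-\frac{\xi^2}{2\nu r}}
\le C\,e^{-\frac{\xi^2}{4\nu n}}
\le C\,e^{-\frac{y^2}{8\nu n}}
\le C\,\Gamma(w).
\]
The second inequality holds because $r^{-5/2}(1+\xi^2)e^{-\xi^2/(4\nu r)}$ is
bounded on the set $\{0<r\le n,\ r+|\xi|\ge\varepsilon\}$. The third uses
$y^2\le2\xi^2+2n^2$, and the last uses $4n\le5n-s\le5n$.
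\end{proof}

\end{document}
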